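\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\Prl}{P_{\mathrm{r}}}
\newcommand{\es}{\eta_{\mathrm{s}}}
\newcommand{\er}{\eta_{\mathrm{r}}}
\newcommand{\Ma}{M_{\mathrm{a}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Capacity of Large Interference Relay Networks with Local Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

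\begin{abstract}
We determine the asymptotic capacity, over all codes and all relay strategies, of the two-hop Rayleigh fading network in which $M$ source-destination pairs share $K$ relays. Each relay knows only its own channels, and the sources and destinations know no channels. Suppose that every relay has $L$ antennas and that $N$ relays know their forward channel to any given destination. The capacity per pair is then governed by the single number $\gamma=\es\er L^2N/M^2$, where $\es$ and $\er$ have the form $\mathrm{SNR}/(1+\mathrm{SNR})$ for the two hops. It equals $\frac12\log(1+\gamma)$ when $\gamma\ge\gamma_*\approx3.92$, and approximately $0.402\sqrt{\gamma}$ nats when $\gamma<\gamma_*$. Above this threshold, matched filtering with all pairs active achieves capacity. Below it, capacity is achieved by activating just enough pairs for each to see the signal to interference plus noise ratio $\gamma_*$. Joint encoding at the sources and joint decoding at the destinations bring no asymptotic gain. The converse rests on a linearization theorem: given side information of negligible rate, the coherent output of an arbitrary relay layer is an affine function of the source signals, up to a negligible error, and it obeys the same gain constraint as a matched filter.
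\end{abstract}

\section{Introduction}

\IEEEPARstart{H}{ow} much information can a set of relays carry between many source-destination pairs if no relay knows the channels of the others? The question arose in the study of capacity scaling in wireless networks~\cite{GK,GV}. Dana and Hassibi~\cite{DH} and B\"olcskei \emph{et al.}~\cite{BNOP} showed that relays can separate interfering pairs without coordinating, by matched filtering with respect to their own incoming and outgoing channels.

Morgenshtern and B\"olcskei~\cite{MB} analyzed two such protocols when the number $M$ of pairs and the number $K$ of relays both grow. In protocol P1 each relay serves one pair, and in protocol P2 it serves all pairs. They found that the network ``crystallizes'' into $M$ nonfading links once $K\propto M^3$ under P1 and once $K\propto M^2$ under P2. These are statements about two given protocols. The capacity of the network was left open, as was the question of whether more elaborate relay processing could do better.

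In this paper we find that capacity, including its constants, for fast Rayleigh fading and equal path losses. As in the ergodic-capacity theorems of~\cite{MB}, the sources and destinations have no channel state information (CSI).

\subsection{Contributions and Relation to Previous Work}

Let each relay have $L$ antennas, and let $N$ relays know their forward channel to any given destination. Thus $N=K/M$ for P1 and $N=K$ for P2. Let $\Ps$ and $\Prl$ be the total source and relay powers, let $\sigma^2$ be the noise variance, and put
\begin{equation}\label{eq:gamma}
\gamma=\es\er\frac{L^2N}{M^2},\quad
\es=\frac{\Ps}{\Ps+\sigma^2},\quad
\er=\frac{\Prl}{\Prl+\sigma^2}.
\end{equation}
Our results are the following.
\begin{itemize}
\item As the network grows, with $M$ and $K$ at most polynomial in $\min\{M,\sqrt N\}$, the capacity per pair is asymptotic to
\begin{equation}\label{eq:main}
\begin{cases}
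\frac12\log(1+\gamma), & \gamma\ge\gamma_*,\\[1mm]
\frac12\sqrt{\gamma/\gamma_*}\,\log(1+\gamma_*), & \gamma<\gamma_*,
\end{cases}
\end{equation}
where $\gamma_*\approx3.92$ is the positive solution of $\log(1+\gamma)=2\gamma/(1+\gamma)$. The converse covers arbitrary codebooks and nonlinear relays with unlimited memory. It holds even if all sources encode jointly and all destinations decode jointly.
\item The formula locates a sharp threshold. For $\gamma\ge\gamma_*$ it is optimal to serve all pairs at once. For $\gamma<\gamma_*$ the sum capacity no longer depends on $M$ and is asymptotic to $c_*L\sqrt{\es\er N}$ nats, with $c_*\approx0.402$.
\item The formula gives the exact value of relay CSI and of relay cooperation. In particular, the $L$-fold saving in antennas that~\cite{MB} obtained from cooperation in groups of $L$ cannot be improved by any processing. This answers a question posed in the conclusion of~\cite{MB}.
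\end{itemize}

The closest earlier result is~\cite[Theorems~3 and~4]{MB}. For $L=1$, equal path losses and fixed $\gamma$, it says that P1 and P2 achieve $\frac12\log(1+(\pi^2/16)\gamma)$. The factor $\pi^2/16$ appears because these protocols use only the phases of the channels. The published converses that we know for arbitrary relay processing in this network are cut-set bounds, as in~\cite{BNOP}. They suffice for fixed $M$ to find the leading term $(M/2)\log K$, but they allow a constant rate per pair already for $K\propto M$ and so cannot give~\eqref{eq:main}. For a single pair, the asymptotic capacity of a large relay network was found in~\cite{GV}, and the symmetric diamond network was approximated within a constant gap in~\cite{ND}. With global CSI, $K=M$ relays provide all degrees of freedom at high signal-to-noise ratio (SNR)~\cite{JCJ,SA}. The near-linear scaling of hierarchical cooperation~\cite{OLT} also assumes global CSI.

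Our achievability proof combines known ingredients: matched filtering~\cite{DH,BNOP,MB}, bursty amplify-and-forward transmission~\cite{EMZ,ND}, and the worst-case noise bound~\cite{Medard}. The contribution is the converse. Its main step, Theorem~\ref{thm:first}, shows that nonlinear relay processing cannot outperform linear processing, whatever the source code. The proof borrows averaging over auxiliary samples and control variates from statistics~\cite{Hoeffding}, and the use of noisy observations to flatten a conditional covariance from stochastic localization~\cite{Eldan,EAM}. Transportation inequalities were used for interference channel converses in~\cite{PW}. Bounds on the sensitivity of a local message to a high-dimensional parameter are familiar from distributed estimation~\cite{HOW,BO}.

\subsection{Notation}

Logarithms are natural and rates are in nats. Boldface letters denote vectors and matrices. We write $\norm{\cdot}$ for the Euclidean or Frobenius norm, $\norm{\cdot}_{\mathrm{op}}$ for the operator norm, and $\ip{\bv A}{\bv B}=\tr(\bv A^{\mathsf T}\bv B)$ for real matrices. The indicator of an event is $1\{\cdot\}$, and $x^+=\max\{x,0\}$. A standard complex Gaussian vector or matrix has independent $\CN(0,1)$ entries. Constants implied by $O(\cdot)$, and the constants $c$ and $n_0$, depend only on $L$, $\Ps$, $\Prl$ and $\sigma^2$. In particular, they do not depend on the block length or on the code. Throughout,
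\begin{equation}\label{eq:n}
n=\min\{M,\sqrt N\},\qquad \ell=\log(MK).
\end{equation}

For $a\ge0$ define
\begin{equation}\label{eq:psi}
\psi(a)=\max_{0<\theta\le1}\theta\log(1+a^2/\theta^2).
\end{equation}
The function $\log(1+b^2)/b$ increases up to $b=\sqrt{\gamma_*}$ and decreases afterwards. Hence $\psi$ is linear on $[0,\sqrt{\gamma_*}]$ and equals $\log(1+a^2)$ beyond, and~\eqref{eq:main} is $\frac12\psi(\sqrt\gamma)$. The function $\psi$ is increasing and concave, and it dominates $\log(1+a^2)$. Since $a\psi'(a)\le2\min\{1,a\}$, for $\epsilon\ge0$ we have
\begin{equation}\label{eq:psilip}
\psi((1+\epsilon)a)\le\psi(a)+2\epsilon\min\{1,a\}.
\end{equation}

\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the network and its capacity. Section~\ref{sec:reduction} states the two theorems that reduce an arbitrary protocol to a linear Gaussian channel. Section~\ref{sec:capacity} proves the capacity formula and discusses its consequences, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:tools} collects standard facts. Appendices~\ref{app:second} and~\ref{app:first} prove the two reduction theorems.

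\section{Channel and Signal Model}\label{sec:model}

\subsection{General Assumptions}

There are $M$ single-antenna sources, $M$ single-antenna destinations, and $K$ half-duplex relays with $L$ antennas each. A relay with $L$ antennas also represents a group of $L$ fully cooperating single-antenna relays. There are no direct links between sources and destinations, and no links between relays. Each hop uses $T$ slots. We let the relays hear the whole first hop before the second hop starts. This includes protocols that alternate between the two hops.

\subsection{Channel and Signal Model}

In slot $t$ of the first hop, the sources send $\bv s(t)\in\C^M$ and relay $k$ receives
\begin{equation}\label{eq:hop1}
\bv r_k(t)=\bv H_k(t)\bv s(t)+\bv z_k(t)\in\C^L.
\end{equation}
In slot $t$ of the second hop, relay $k$ sends $\bv x_k(t)\in\C^L$ and the destinations receive
\begin{equation}\label{eq:hop2}
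\bv y(t)=\sum_{k=1}^K\bv F_k(t)\bv x_k(t)+\bv w(t)\in\C^M.
\end{equation}
The entries of $\bv H_k(t)\in\C^{L\times M}$ and $\bv F_k(t)\in\C^{M\times L}$ are $\CN(0,1)$, the noise entries are $\CN(0,\sigma^2)$, and all of them are independent over all indices, including time. We write $\bv S$ and $\bv Y$ for the sequences $\bv s(1),\dots,\bv s(T)$ and $\bv y(1),\dots,\bv y(T)$. Averaged over slots and in expectation, each source has power at most $\Ps/M$ and each relay has power at most $\Prl/K$. There are no peak constraints.

The sources and destinations have no CSI. Relay $k$ knows its backward channels, so the first hop leaves it with the \emph{record}
\begin{equation*}
\bv O_k=\big(\bv H_k(t),\bv r_k(t)\big)_{t=1}^T.
\end{equation*}
It also knows, causally, the rows of $\bv F_k(t)$ indexed by a set $\mathcal D_k$ of destinations. The sets $\mathcal D_k$ have equal size, and each destination belongs to exactly $N$ of them. Thus $|\mathcal D_k|=MN/K$. The signal $\bv x_k(t)$ may be any measurable function of $\bv O_k$, of private randomness, and of the known rows of $\bv F_k(1),\dots,\bv F_k(t)$.

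The sources have independent uniform messages, and destination $m$ decodes message $m$ from its own $T$ received symbols. A message with $e^{2TR}$ values has rate $R$. The \emph{capacity per pair} $C$ is the supremum of the rates that all pairs can achieve simultaneously with error probability tending to zero as $T\to\infty$.

We also consider the network in which the sources are merged into one encoder, the destinations are merged into one decoder, and only the total powers $\Ps$ and $\Prl$ are constrained. The CSI is unchanged. Its capacity divided by $M$ is denoted by $C_{\mathrm{coop}}$. Clearly $C\le C_{\mathrm{coop}}$.

\section{Reduction to a Linear Gaussian Channel}\label{sec:reduction}

\subsection{Outline of the Technique}

Given $\bv S$, the records $\bv O_1,\dots,\bv O_K$ are independent and identically distributed. Let $\bv O$ denote one more record with this conditional law. We bound $I(\bv S;\bv Y)$ in four steps.
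\begin{enumerate}
\item[i)] Split the second-hop signal into its conditional mean given $\bv S$ and a fluctuation. Show that the fluctuation acts as Gaussian noise whose variance is essentially at least $\sigma^2$ plus the relay power that contributes to the mean. This produces the factor $\er$.
\item[ii)] Write the mean, in units of that noise, as $\E[\bv a\mid\bv S]$, where $\bv a$ is a function of a single record with bounded second moment.
\item[iii)] Reveal $o(n)$ nats per slot about $\bv S$, chosen so that $\E[\bv a\mid\bv S]$ becomes affine in $\bv S$ up to a small error. Bound the coefficients of this affine function. This produces the factor $\es$.
\item[iv)] Bound the mutual information of the resulting linear channel through the sum of its singular values. This produces the function $\psi$.
\end{enumerate}

Step iii) is the delicate one. Given $r$ independent records, the sample mean of $\bv a$ estimates $\E[\bv a\mid\bv S]$ with relative mean-square error $1/r$. To be negligible this needs $r\gg n$, and revealing that many records costs more than the rate we want to bound. We instead construct an estimator whose error is, to first order, linear in the error of an empirical covariance matrix. The covariance of a record is affine in $\bv s(t)$, apart from one scalar per slot. Subtracting the first-order term therefore leaves an affine function of $\bv S$ and an error of order about $1/r^2$. This permits $\sqrt n\ll r\ll n$.

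\subsection{Results for the Two Hops}

In both theorems, $\bv g\in\C^{MT}$ is a standard complex Gaussian vector independent of everything else. The first theorem carries out steps i) and ii).

\begin{theorem}[Second hop]\label{thm:second}
Let $n\ge n_0$. For every distribution of $\bv S$ and all relay strategies of total average power at most $\Prl$, there are a finite-valued function $\Theta$ of $\bv S$ and a bounded measurable function $\bv a=\bv a(\Theta,\bv O)\in\C^{MT}$ such that
\begin{equation}\label{eq:anorm}
\E\norm{\bv a}^2\le\big(1+O(n^{-1/4})\big)\,\er LNT
\end{equation}
and
\begin{equation}\label{eq:second}
I(\bv S;\bv Y)\le I\big(\bv S;\E[\bv a\mid\bv S]+\bv g\bigm|\Theta\big)+O(n^{3/4}\ell^3)\,T.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:second}.
\end{IEEEproof}

The second theorem carries out steps iii) and iv). It assumes nothing about $\bv S$ beyond its average power.

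\begin{theorem}[First hop]\label{thm:first}
Let $n\ge n_0$ and $\E\norm{\bv S}^2\le\Ps T$. Let $\Theta$ be a finite-valued function of $\bv S$, and let $\bv a=\bv a(\Theta,\bv O)\in\C^{MT}$ be bounded and measurable with $\E\norm{\bv a}^2\le AT$, where $A\le2LN$. Then
\begin{multline}\label{eq:first}
I\big(\bv S;\E[\bv a\mid\bv S]+\bv g\bigm|\Theta\big)\\
\le MT\,\psi\!\left(\frac{\sqrt{\es LA}}{M}\right)+O(n^{47/48}\log n)\,T.
\end{multline}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:first}.
\end{IEEEproof}

\section{Ergodic Capacity and Its Consequences}\label{sec:capacity}

\subsection{Ergodic Capacity of the Network}

\begin{theorem}[Ergodic capacity]\label{thm:main}
Let $\gamma$, $n$ and $\psi$ be given by~\eqref{eq:gamma}, \eqref{eq:n} and~\eqref{eq:psi}. There are constants $c$ and $n_0$ such that, for $n\ge n_0$,
\begin{multline}\label{eq:bounds}
\frac M2\psi(\sqrt\gamma)-(L+1)\le MC\le MC_{\mathrm{coop}}\\
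\le\frac M2\psi(\sqrt\gamma)+c\,n^{47/48}\log^3(MK).
\end{multline}
Consequently, if $n\to\infty$ with $M$ and $K$ bounded by a fixed power of $n$, then
\begin{equation*}
C-\tfrac12\psi(\sqrt\gamma)\to0
\quad\text{and}\quad
\frac{C}{\frac12\psi(\sqrt\gamma)}\to1,
\end{equation*}
and the same holds for $C_{\mathrm{coop}}$.
\end{theorem}

\begin{IEEEproof}
We begin with the lower bound. Fix an integer $1\le\Ma\le M$ and divide the block into $M$ equal phases. In each phase a set $\mathcal A$ of $\Ma$ cyclically consecutive pairs is active, and $\mathcal A$ runs through its $M$ cyclic shifts. Active sources send independent $\CN(0,\Ps/\Ma)$ symbols, and the others are silent.

Drop the slot index. Let $\bv h_{km}$ be column $m$ of $\bv H_k$ and let $\bv f_{mk}^{\mathsf T}$ be row $m$ of $\bv F_k$. Relay $k$ sends
\begin{equation}\label{eq:mf}
\bv x_k=d\sum_{m\in\mathcal D_k\cap\mathcal A}\bv f_{mk}^*\,\big(\bv h_{km}^{\mathsf H}\bv r_k\big).
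\end{equation}
For $m\in\mathcal A$ we have
\begin{equation*}
v:=\E|\bv h_{km}^{\mathsf H}\bv r_k|^2=L(\sigma^2+\Ps)+L^2\Ps/\Ma.
\end{equation*}
Put $j_k=|\mathcal D_k\cap\mathcal A|$, so that $\sum_kj_k=\Ma N$. The terms in~\eqref{eq:mf} are uncorrelated, and hence $\E\norm{\bv x_k}^2=d^2j_kLv$. The average of $j_k$ over the phases is $N\Ma/K$. The choice $d^2=\Prl/(\Ma NLv)$ therefore meets the power constraint of every relay. The source constraints are met as well.

For $m\in\mathcal A$, we have $\E[y_m\mid\bv s]=dNL^2s_m$, and
\begin{equation*}
\E|\bv f_{mk}^{\mathsf T}\bv x_k|^2=d^2v\big(j_kL+L^2\,1\{m\in\mathcal D_k\}\big).
\end{equation*}
Given $\bv s$, the relays contribute independently. Thus $y_m-dNL^2s_m$ is uncorrelated with $s_m$ and has variance at most $\sigma^2+\Prl(1+L/\Ma)$. Since $v\le L(\sigma^2+\Ps)(1+L/\Ma)$, the signal to interference plus noise ratio (SINR) is at least $M^2\gamma/(\Ma+L)^2$. Bounding $h(s_m\mid y_m)$ by the entropy of a Gaussian with the linear estimation error variance, as in~\cite{Medard}, gives $I(s_m;y_m)\ge\log(1+\mathrm{SINR})$.

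Independent Gaussian codebooks with single-user decoding achieve these mutual informations. The usual arbitrarily small power back-off yields deterministic codebooks that satisfy all power constraints. Therefore
\begin{equation*}
MC\ge\frac{\Ma}2\log\!\left(1+\frac{M^2\gamma}{(\Ma+L)^2}\right).
\end{equation*}
Let $\theta=\min\{1,\sqrt{\gamma/\gamma_*}\}$ be the maximizer in~\eqref{eq:psi} for $a=\sqrt\gamma$, and take $\Ma=\lceil\theta M\rceil$. Then
\begin{align*}
MC&\ge\frac{\theta M}2\left[\log\Big(1+\frac\gamma{\theta^2}\Big)-2\log\Big(1+\frac{L+1}{\theta M}\Big)\right]\\
&\ge\frac M2\psi(\sqrt\gamma)-(L+1).
\end{align*}

For the upper bound, take any code for the network with merged sources and merged destinations. Apply Theorem~\ref{thm:second}, and then Theorem~\ref{thm:first} with $A=(1+O(n^{-1/4}))\er LN$. For this value,
\begin{equation*}
\sqrt{\es LA}/M=\big(1+O(n^{-1/4})\big)\sqrt\gamma.
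\end{equation*}
By~\eqref{eq:psilip} and $M\min\{1,\sqrt\gamma\}=O(n)$, we obtain
\begin{equation*}
\frac{I(\bv S;\bv Y)}T\le M\psi(\sqrt\gamma)+O(n^{47/48}\ell^3),
\end{equation*}
uniformly in $T$. The code occupies $2T$ channel uses, so Fano's inequality gives the upper bound in~\eqref{eq:bounds}.

The last assertion follows because $n\le M$ and because $M\psi(\sqrt\gamma)$ is at least a constant multiple of $n$.
\end{IEEEproof}

The scheme~\eqref{eq:mf} works symbol by symbol and uses only the backward channels indexed by $\mathcal D_k$. Theorem~\ref{thm:main} therefore remains true if relay $k$ knows only those backward channels.

\subsection{The Crystallization Threshold}

\subsubsection{Above the threshold}
For $\gamma\ge\gamma_*$, capacity is achieved with all pairs active. Each destination treats its link as a nonfading channel with SINR $\gamma$. Decoding or quantizing at the relays, processing across slots, and structured codebooks cannot raise the limiting rate. For $L=1$, the rates of P1 and P2 in~\cite{MB} fall short of capacity only by the factor $\pi^2/16$ inside the logarithm, which is $2.1$~dB.

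\subsubsection{Below the threshold}
For $\gamma<\gamma_*$, matched filtering with all pairs active is strictly suboptimal. The optimal scheme activates a fraction $\sqrt{\gamma/\gamma_*}$ of the pairs. Each active pair then sees the SINR $\gamma_*$, about $5.9$~dB, regardless of the powers and of the size of the network. The sum capacity satisfies
\begin{equation*}
MC\sim c_*L\sqrt{\es\er N},\qquad c_*=\frac{\sqrt{\gamma_*}}{1+\gamma_*}\approx0.402.
\end{equation*}
For example, with $K=M$ single-antenna relays that know all their own channels, the sum capacity is asymptotic to $c_*\sqrt{\es\er M}$.

\subsection{Channel Knowledge and Cooperation at the Relay Level}

\subsubsection{Channel knowledge}
For fixed $L$, the relay layer enters~\eqref{eq:main} only through $N$. To support a fixed rate $R>0$ per pair, it is asymptotically necessary and sufficient that
\begin{equation*}
N\ge\frac{M^2}{\es\er L^2}\times
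\begin{cases}
e^{2R}-1,& R\ge\frac12\log(1+\gamma_*),\\
(R/c_*)^2,& R<\frac12\log(1+\gamma_*).
\end{cases}
\end{equation*}
If each relay knows the forward channels of $j$ destinations, then $N=jK/M$. The number of relays and the CSI per relay can thus be exchanged exactly in inverse proportion. The CSI assumptions of P1 and P2 correspond to the endpoints $j=1$ and $j=M$.

\subsubsection{Cooperation}
Suppose that a fixed total number $KL$ of antennas is organized into cooperating groups of size $L$, with $j$ held fixed. Then $\gamma=\es\er\,j\,(KL)L/M^3$. For every fixed $L$, cooperation therefore reduces the number of antennas needed for a given rate by exactly the factor $L$, asymptotically. Equalization on the backward links and precoding on the forward links, suggested in~\cite{MB}, are among the strategies covered by Theorem~\ref{thm:main}. They give no further gain.

\section{Conclusion}\label{sec:conclusion}

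With local CSI at the relays and none at the terminals, the capacity per pair of a large two-hop Rayleigh fading network is asymptotic to $\frac12\psi(\sqrt\gamma)$. It is achieved by matched filtering, combined with time sharing below the threshold $\gamma_*$. The reason is that a relay has very little information about any one source. After a small amount of common side information is revealed, the part of its output that adds coherently with the other relays is linear in the source signals.

The result is asymptotic, and we have not tried to optimize the exponent $47/48$. The proof uses equal path losses, fading that is independent over time, and the absence of CSI at the destinations. The last assumption cannot simply be dropped for cooperating destinations, since with CSI they obtain a constant rate per pair from $K\propto M$ relays~\cite[Section~V]{MB}. We do not determine the exact capacity for unequal path losses, for noncooperating destinations with CSI, or for relays that know only channel phases.

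\appendices

\section{Some Essentials on Gaussian Measures}\label{app:tools}

\begin{lemma}[Talagrand~\cite{Tal}]\label{lem:tal}
Let $\bv f\in\C^d$ have relative entropy $D$ with respect to $\CN(\bv 0,\bv I)$. Then $\bv f$ can be coupled with $\bv g\sim\CN(\bv0,\bv I)$ so that $\E\norm{\bv f-\bv g}^2\le D$.
\end{lemma}

If the law of $\bv f$ depends measurably on a parameter, the coupling can be chosen measurably as well~\cite[Corollary~5.22]{Villani}.

\begin{lemma}[Maurer~\cite{Maurer}]\label{lem:maurer}
For independent nonnegative random variables $X_k$ and $y>0$,
\begin{equation*}
\Prob\Big\{\sum_k(X_k-\E X_k)\le-y\Big\}\le\exp\Big(-\frac{y^2}{2\sum_k\E X_k^2}\Big).
\end{equation*}
\end{lemma}

For a real symmetric matrix $\bv B$ and $\bv o\sim\mathcal N(\bv0,\Sig)$, put
\begin{equation*}
|\bv B|_{\Sig}^2=2\tr(\bv B\Sig\bv B\Sig)=\operatorname{Var}(\bv o^{\mathsf T}\bv B\bv o).
\end{equation*}
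For positive definite $\Sig$ this defines a Hilbert norm, and
\begin{equation}\label{eq:normeq}
2\lambda_{\min}(\Sig)^2\norm{\bv B}^2\le|\bv B|^2_{\Sig}\le2\lambda_{\max}(\Sig)^2\norm{\bv B}^2.
\end{equation}

\begin{lemma}[Hermite decomposition~\cite{Janson}]\label{lem:hermite}
Let $\bv o_c\sim\mathcal N(\bv0,\Sig_c)$ be finitely many independent nondegenerate real Gaussian vectors. Every square-integrable real function $a$ of $\bv o=(\bv o_c)$ has an orthogonal decomposition $a=\sum_{\bv d}a_{\bv d}$, where $a_{\bv d}$ is the Hermite component of degree $d_c$ in $\bv o_c$ for each $c$. It has the following properties.
\begin{enumerate}
\item Let $\tilde{\bv o}$ have the law of $\bv o$, and let the pairs $(\bv o_c,\tilde{\bv o}_c)$ be independent and jointly Gaussian with $\E[\bv o_c\tilde{\bv o}_c^{\mathsf T}]=\varrho_c\Sig_c$. Then
\begin{equation*}
\E[a_{\bv d}(\bv o)a_{\bv d'}(\tilde{\bv o})]=1\{\bv d=\bv d'\}\,\E[a_{\bv d}^2]\prod_c\varrho_c^{d_c}.
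\end{equation*}
\item The component of degree two in $\bv o_c$ and degree zero in the other vectors is $\ip{\bv B_c}{\bv o_c\bv o_c^{\mathsf T}-\Sig_c}$, where
\begin{equation*}
\bv B_c=\tfrac12\Sig_c^{-1}\E\big[a\,(\bv o_c\bv o_c^{\mathsf T}-\Sig_c)\big]\Sig_c^{-1}.
\end{equation*}
In particular, $\sum_c|\bv B_c|^2_{\Sig_c}\le\E a^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Derivative of the estimation error~\cite{PP,EAM}]\label{lem:mmse}
Let $\bv v$ be a bounded real random vector, let $\Gamma_0$ be arbitrary side information, and let $\bv n\sim\mathcal N(\bv0,\bv I)$ be independent of both. Put $\bv C_\zeta=\Cov(\bv v\mid\Gamma_0,\sqrt\zeta\,\bv v+\bv n)$. Then
\begin{equation*}
\frac{d}{d\zeta}\E\tr\bv C_\zeta=-\E\norm{\bv C_\zeta}^2.
\end{equation*}
Hence, for each $r>0$, some $\zeta\in[0,r]$ satisfies $\E\norm{\bv C_\zeta}^2\le\E\norm{\bv v}^2/r$.
\end{lemma}

For a random vector $\bv v\in\R^{2MT}$, let $\bv K_{\bv v}=\E[\bv v\bv v^{\mathsf T}]$ and $\norm{\bv v}_*=\tr\bv K_{\bv v}^{1/2}$.

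\begin{lemma}\label{lem:nuclear}
The functional $\norm{\cdot}_*$ satisfies the triangle inequality. For a deterministic matrix $\bv A$ and a random vector $\bv z$,
\begin{equation*}
\norm{\bv A\bv z}_*\le\norm{\bv A}\,(\E\norm{\bv z}^2)^{1/2}.
\end{equation*}
If $\bv g\sim\mathcal N(\bv0,\bv I/2)$ is independent of $\bv v$, then
\begin{align*}
h(\bv v+\bv g)-h(\bv g)&\le\tfrac12\log\det(\bv I+2\bv K_{\bv v})\\
&\le MT\,\psi\!\left(\frac{\norm{\bv v}_*}{\sqrt2\,MT}\right).
\end{align*}
\end{lemma}
\begin{IEEEproof}
The number $\norm{\bv v}_*$ is the nuclear norm of the operator $X\mapsto\E[X\bv v]$ on square-integrable scalar random variables. This gives the triangle inequality, and H\"older's inequality for Schatten norms gives the second claim. The first entropy inequality is the Gaussian maximum entropy bound. If $\kappa_i$ are the eigenvalues of $\bv K_{\bv v}$, then
\begin{equation*}
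\tfrac12\log\det(\bv I+2\bv K_{\bv v})\le\tfrac12\sum_{i=1}^{2MT}\psi(\sqrt{2\kappa_i}),
\end{equation*}
and the concavity of $\psi$ finishes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}

Put $\epsilon=n^{-1/4}$ and $\delta=\epsilon^2/(2\log M)$. We take $n_0$ large enough that $\epsilon\le1/6$. A quantity is called \emph{polynomial} if it is at most $(MK)^{O(1)}$. The slot index is omitted when only one slot is involved.

\subsection{Quantization and Coupling}

If $\norm{\bv x_k(t)}^2\le M$, let $\hat{\bv x}_k(t)$ be obtained by rounding each real coordinate of $\bv x_k(t)$ toward zero to a multiple of $1/(KM)$. Otherwise let $\hat{\bv x}_k(t)=\bv0$. Then $\norm{\hat{\bv x}_k}\le\norm{\bv x_k}$, and $\hat{\bv x}_k$ lies in an alphabet $\mathcal X$ of polynomial size.

Let $\omega_k(t)$ consist of $\bv O_k$, the private randomness of relay $k$, and $\bv F_k(1),\dots,\bv F_k(t-1)$. Let $\pi_k(t)$ be the conditional probability, given $\omega_k(t)$, of the realized value of $\hat{\bv x}_k(t)$. Given $\omega_k(t)$ and $\hat{\bv x}_k(t)$, the matrix $\bv F_k(t)$ is standard Gaussian conditioned on an event of probability $\pi_k(t)$. Its relative entropy is therefore $\log(1/\pi_k(t))$. Using Lemma~\ref{lem:tal} and fresh randomness for each $k$ and $t$, construct a matrix $\bv G_k(t)$ that is standard Gaussian under this conditioning and satisfies
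\begin{equation*}
\E\big[\norm{\bv F_k-\bv G_k}^2\bigm|\omega_k,\hat{\bv x}_k\big]\le\log(1/\pi_k).
\end{equation*}

Let $\mathcal F_t$ be generated by $\bv S$, by all $\omega_k(t)$ and $\hat{\bv x}_k(t)$, and by all noise and auxiliary variables of the second-hop slots before $t$. Given $\mathcal F_t$, the matrices $\bv F_k(t)$ are independent over $k$ and have the conditional laws just described. Hence the $\bv G_k(t)$ are independent standard Gaussian matrices that are independent of $\mathcal F_t$. Moreover, given $\bv S$, the triples $(\hat{\bv x}_k,\bv F_k,\bv G_k)$ are independent over $k$.

We have $\E[1/\pi_k\mid\bv S]\le|\mathcal X|$ and
\begin{equation*}
\log\frac1{\pi_k}\le\log(|\mathcal X|KM)+\frac1{\pi_k|\mathcal X|KM}.
\end{equation*}
Consequently, for any weight $\chi\in[0,M]$ that is a function of $\bv S$ and $\hat{\bv x}_k$,
\begin{equation}\label{eq:weight}
\E\big[\chi\norm{\bv F_k-\bv G_k}^2\bigm|\bv S\big]\le O(\ell)\,\E[\chi\mid\bv S]+1/K.
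\end{equation}

\subsection{Small and Large Relay Signals}

For $u>0$ let
\begin{equation*}
p_t(u)=\sum_k\E\big[\norm{\hat{\bv x}_k(t)}^2\,1\{\norm{\hat{\bv x}_k(t)}^2\le u\}\bigm|\bv S\big]\le KM.
\end{equation*}
Put $u_j=2^j\delta\sigma^2$ for $j\ge0$. Let $u(t)$ be the largest $u_j$ satisfying
\begin{equation*}
u_j\le\delta\big(\sigma^2+p_t(u_j)\big).
\end{equation*}
It exists because $j=0$ qualifies and $p_t$ is bounded. Put $p(t)=p_t(u(t))$. Call $\hat{\bv x}_k(t)$ \emph{small} if $\norm{\hat{\bv x}_k(t)}^2\le u(t)$, and \emph{large} otherwise.

For every $u_j>u(t)$, the expected number of relays with $u_{j-1}<\norm{\hat{\bv x}_k}^2\le u_j$, given $\bv S$, is at most $p_t(u_j)/u_{j-1}<2/\delta$. Only $O(\ell)$ of these ranges can be occupied. Thus
\begin{equation}\label{eq:count}
\sum_k\Prob\{\hat{\bv x}_k\text{ large}\mid\bv S\}=O(\ell/\delta).
\end{equation}

Let $\nu(t)$ be the largest number of the form $\sigma^2(1+\epsilon)^i$, $i\in\mathbb Z$, that does not exceed $(1-2\epsilon)(\sigma^2+p(t))$. Then
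\begin{equation}\label{eq:nu}
\nu(t)\ge(1-3\epsilon)(\sigma^2+p(t)).
\end{equation}
Define $\Theta=(u(t),\nu(t))_{t=1}^T$. This is a finite-valued function of $\bv S$, and $H(\Theta)=O(\ell)T$. Also put
\begin{equation*}
V(t)=(1-\epsilon)\sigma^2+\sum_k\norm{\hat{\bv x}_k(t)}^2.
\end{equation*}
It takes polynomially many values, so the sequence $V$ has entropy $O(\ell)T$.

Given $\bv S$, the variables $X_k=\norm{\hat{\bv x}_k}^2\,1\{\hat{\bv x}_k\text{ small}\}$ are independent. Their means sum to $p$, and their second moments sum to at most $up\le\delta(\sigma^2+p)^2$. If $\sum_kX_k\ge p-\epsilon(\sigma^2+p)$, then $V\ge\nu$. Lemma~\ref{lem:maurer} therefore gives
\begin{equation}\label{eq:tail}
\Prob\{V(t)<\nu(t)\}\le e^{-\epsilon^2/(2\delta)}=1/M.
\end{equation}

\subsection{Decomposition of the Received Signal}

Split the noise as $\bv w=\bv w_0+\bv w_1+\bv w_2$, with independent parts of variances $(1-\epsilon)\sigma^2$, $\epsilon\sigma^2/2$ and $\epsilon\sigma^2/2$ per entry. Then
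\begin{equation*}
\sum_k\bv G_k\hat{\bv x}_k+\bv w_0=\sqrt V\,\tilde{\bv g},
\end{equation*}
where $\tilde{\bv g}$ is standard Gaussian and independent of $\mathcal F_t$. Take a fresh standard Gaussian vector and rotate it together with $\tilde{\bv g}$, through the $\mathcal F_t$-measurable angle whose squared cosine is $\min\{1,\nu/V\}$. This produces independent standard Gaussian vectors $\bv g'$ and $\bv g''$, independent of $\mathcal F_t$, with
\begin{equation*}
\sqrt V\,\tilde{\bv g}=\sqrt{\min\{\nu,V\}}\,\bv g'+\sqrt{(V-\nu)^+}\,\bv g''.
\end{equation*}
It follows that all vectors $\bv g'(t)$ and $\bv g''(t)$, $t\le T$, are mutually independent and independent of $\bv S$.

Define
\begin{equation}\label{eq:mean}
\bv m(t)=\sum_k\E\big[\bv F_k(t)\hat{\bv x}_k(t)\,1\{\hat{\bv x}_k(t)\text{ small}\}\bigm|\bv S\big]
\end{equation}
and $\bv y^\circ(t)=\bv m(t)+\sqrt{\nu(t)}\,\bv g'(t)$. Then
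\begin{equation}\label{eq:decomp}
\bv y=\bv y^\circ+\sqrt{(V-\nu)^+}\,\bv g''+\bv e+\bv w_1+\bv w_2,
\end{equation}
where
\begin{multline}\label{eq:err}
\bv e=\Big[\sum_k(\bv F_k-\bv G_k)\hat{\bv x}_k-\bv m\Big]+\sum_k\bv F_k(\bv x_k-\hat{\bv x}_k)\\
-(\sqrt\nu-\sqrt V)^+\bv g'.
\end{multline}
Call a slot \emph{bad} if $V<\nu$ or if $\norm{\bv x_k}^2>M$ for some $k$, and \emph{good} otherwise. By~\eqref{eq:tail} and Markov's inequality, a uniformly chosen slot is bad with probability $q\le(\Prl+1)/M$. Put
\begin{equation*}
\bv e_1=\bv e\,1\{\text{good}\}+\bv w_1,\qquad
\bv e_2=\bv e\,1\{\text{bad}\}+\bv w_2.
\end{equation*}

In the next display, symbols without a slot index denote whole sequences. By~\eqref{eq:decomp}, $\bv Y$ is a function of $(\Theta,\bv y^\circ,\bv g'',V,\bv e_1,\bv e_2)$. The sequence $\bv g''$ is independent of $(\bv S,\bv y^\circ)$. The noises $\bv w_1$ and $\bv w_2$ are independent of each other and of $(\bv S,\bv y^\circ,\bv g'',V,\bv e)$ and the set of bad slots. The chain rule thus gives
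\begin{multline}\label{eq:chain}
I(\bv S;\bv Y)\le H(\Theta)+I(\bv S;\bv y^\circ\mid\Theta)+H(V)\\
+\sum_{i=1}^2\big[h(\bv e_i)-h(\bv w_i)\big].
\end{multline}

\subsection{Analysis of the Error Terms}

In a good slot, the last term of~\eqref{eq:err} vanishes and $\norm{\bv x_k-\hat{\bv x}_k}^2\le2L/(KM)^2$ for all $k$. The middle term, restricted to good slots, therefore has second moment at most $2L^2/M$.

Let $\bar p=\sum_k\E[\norm{\hat{\bv x}_k}^2\mid\bv S]$. Given $\bv S$, the bracket in~\eqref{eq:err} is a sum of independent vectors plus a constant. By~\eqref{eq:weight}, its total conditional variance is at most $O(\ell)\bar p+1$. Since $\bv G_k$ is centered and independent of $(\bv S,\hat{\bv x}_k)$, its conditional mean is
\begin{equation*}
\sum_k\E\big[(\bv F_k-\bv G_k)\hat{\bv x}_k\,1\{\hat{\bv x}_k\text{ large}\}\bigm|\bv S\big].
\end{equation*}
By the Cauchy--Schwarz inequality, \eqref{eq:weight} and~\eqref{eq:count}, the squared norm of this mean is at most
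\begin{equation*}
\bar p\sum_k\E\big[1\{\hat{\bv x}_k\text{ large}\}\norm{\bv F_k-\bv G_k}^2\bigm|\bv S\big]=O(\ell^2/\delta)\,\bar p.
\end{equation*}
The average of $\E\bar p$ over the slots is at most $\Prl$. The Gaussian maximum entropy bound and $\log(1+x)\le x$ now yield
\begin{equation}\label{eq:e1}
h(\bv e_1)-h(\bv w_1)\le O\Big(\frac{\ell^2}{\delta\epsilon}\Big)T=O(n^{3/4}\ell^3)\,T.
\end{equation}

For the bad slots we use only first moments. Any $\bv v\in\C^M$ satisfies
\begin{equation*}
h(\bv v)\le M\log\big(\pi e^2(\E\norm{\bv v})^2\big),
\end{equation*}
as one sees by comparing with the density proportional to $\exp(-2M\norm{\cdot}/\E\norm{\bv v})$. Let $t$ be a uniformly chosen slot. By~\eqref{eq:err}, the Cauchy--Schwarz inequality and the power constraint, $\E\norm{\bv e_2(t)}$ is polynomial. Its conditional value given that the slot is bad is thus at most a polynomial divided by $q$. Given that the slot is good, $\bv e_2(t)=\bv w_2(t)$. Conditioning on which case occurs gives
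\begin{equation}\label{eq:e2}
\frac{h(\bv e_2)-h(\bv w_2)}T\le\log2+qM\Big(O(\ell)+2\log\frac1q\Big)=O(\ell).
\end{equation}

\subsection{The Function $\bv a$}

For a record value $o$ and a number $u$, the strategy of relay $k$ determines the bounded vector
\begin{equation*}
\boldsymbol\alpha_k(t,u,o)=\E\big[\bv F_k(t)\hat{\bv x}_k(t)\,1\{\norm{\hat{\bv x}_k(t)}^2\le u\}\bigm|\bv O_k=o\big].
\end{equation*}
Let $\bv a(\Theta,\bv O)$ consist of the $T$ blocks
\begin{equation*}
\bv a(t)=\nu(t)^{-1/2}\sum_k\boldsymbol\alpha_k(t,u(t),\bv O).
\end{equation*}
All records have the same law given $\bv S$, so $\E[\bv a(t)\mid\bv S]=\bv m(t)/\sqrt{\nu(t)}$. Dividing $\bv y^\circ(t)$ by $\sqrt{\nu(t)}$ shows that $I(\bv S;\bv y^\circ\mid\Theta)$ is the mutual information on the right side of~\eqref{eq:second}. Thus \eqref{eq:chain}, \eqref{eq:e1} and~\eqref{eq:e2} prove~\eqref{eq:second}.

Entry $m$ of $\boldsymbol\alpha_k$ vanishes unless $m\in\mathcal D_k$, and each $m$ lies in $N$ of these sets. Hence
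\begin{equation*}
\Big\lVert\sum_k\boldsymbol\alpha_k\Big\rVert^2\le N\sum_k\norm{\boldsymbol\alpha_k}^2.
\end{equation*}
Given $\bv O_k$, the $M$ entries of each column of $\bv F_k(t)$ are orthonormal random variables. The Cauchy--Schwarz inequality over the $L$ columns, followed by Bessel's inequality within each column, gives
\begin{equation*}
\norm{\boldsymbol\alpha_k}^2\le L\,\E\big[\norm{\hat{\bv x}_k(t)}^2\,1\{\norm{\hat{\bv x}_k(t)}^2\le u\}\bigm|\bv O_k=o\big].
\end{equation*}
Together with~\eqref{eq:nu} and Jensen's inequality, this shows that
\begin{equation*}
\E\norm{\bv a}^2\le\frac{LN}{1-3\epsilon}\sum_t\E\frac{p(t)}{\sigma^2+p(t)}\le\frac{\er LNT}{1-3\epsilon},
\end{equation*}
which is~\eqref{eq:anorm}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:first}}\label{app:first}

We identify $\C^d$ with $\R^{2d}$. Put $\bmu=\E[\bv a\mid\bv S]$ and
\begin{equation*}
\Lambda=n^{1/16},\qquad r=\lceil n^{3/4}\rceil,\qquad r'=\lceil n^{25/24}\rceil.
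\end{equation*}

For $\bv s\in\C^M$, let $\bv J(\bv s)$ be the real $2\times2M$ matrix of the map $\bv h\mapsto\bv h^{\mathsf T}\bv s$. It is linear in $\bv s$, each of its rows is the image of $\bv s$ under a fixed orthogonal map, and $\bv J(\bv s)\bv J(\bv s)^{\mathsf T}=\norm{\bv s}^2\bv I$.

A \emph{cell} $c=(t,l)$ consists of a slot and an antenna. Let $\bv o_c\in\R^{2M+2}$ be $\sqrt2$ times the channel row and received symbol of that cell. Given $\bv S$, the record $\bv O$ consists of the independent vectors $\bv o_c\sim\mathcal N(\bv0,\Sig_c)$, where $\Sig_c=\Sig(\bv s(t))$ and
\begin{equation*}
\Sig(\bv s)=\begin{bmatrix}\bv I&\bv J(\bv s)^{\mathsf T}\\ \bv J(\bv s)&(\sigma^2+\norm{\bv s}^2)\bv I\end{bmatrix}.
\end{equation*}
This matrix is orthogonally equivalent to the direct sum of an identity matrix and two $2\times2$ blocks, each with determinant $\sigma^2$ and trace $1+\sigma^2+\norm{\bv s}^2$. Hence
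\begin{equation}\label{eq:eig}
\frac{\sigma^2}{1+\sigma^2+\norm{\bv s}^2}\,\bv I\preceq\Sig(\bv s)\preceq(1+\sigma^2+\norm{\bv s}^2)\,\bv I.
\end{equation}

Call slot $t$ and its cells \emph{strong} if $\norm{\bv s(t)}^2>\Lambda$, and \emph{ordinary} otherwise. Let $\mathcal J$ be the set of strong slots, so that $\E|\mathcal J|\le\Ps T/\Lambda$. Put
\begin{equation*}
\lambda=\frac{\sigma^2}{2(1+\sigma^2+\Lambda)}.
\end{equation*}
Then $\Sig_c-\lambda\bv I\succeq\lambda\bv I$ in ordinary cells. Sums over $c$ below run over ordinary cells unless stated otherwise.

\subsection{The Side Information}

Let $\Gamma$ consist of $\Theta$, $\mathcal J$, and the following observations, all conditionally independent given $\bv S$.
\begin{enumerate}
\item For each cell $c$, samples $\bv o_c^{(1)},\dots,\bv o_c^{(r_c)}$ from $\mathcal N(\bv0,\Sig_c)$. Here $r_c=r$ in ordinary cells and $r_c=r'$ in strong cells.
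\item Modified records $\bv O'_1,\dots,\bv O'_r$. Their cells are independent, with covariance $\Sig_c-\lambda\bv I$ if ordinary and $\Sig_c$ if strong.
\item The vector $\sqrt\zeta\,\bv v+\bv n$, where $\bv v$ is $\bv S$ with its strong slots set to zero and $\bv n\sim\mathcal N(\bv0,\bv I)$. By Lemma~\ref{lem:mmse}, we can fix $\zeta\in[0,r]$ so that
\begin{equation}\label{eq:flat}
\E\norm{\Cov(\bv v\mid\Gamma)}^2\le\Ps T/r.
\end{equation}
\end{enumerate}

We bound the information in $\Gamma$. In each sample of items 1) and 2), the first $2M$ coordinates are independent of $\bv S$. In an ordinary cell, the last two coordinates have variance at most $\sigma^2+\Lambda$. Given $\bv S$ and the first $2M$ coordinates, their covariance is at least $\lambda\bv I$. Each such sample therefore carries $O(\log n)$ nats about $\bv S$, given $\mathcal J$.

A sample of a strong cell in slot $t$ carries at most $\log(1+\E[\norm{\bv s(t)}^2\mid\mathcal J]/\sigma^2)$ nats. By Jensen's inequality and the monotonicity of $q\log(1+\Ps/(q\sigma^2))$ in $q$, the expected sum of this bound over the strong slots is at most
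\begin{equation*}
T(\Ps/\Lambda)\log(1+\Lambda/\sigma^2).
\end{equation*}
Item 3) carries at most $r\Ps T/2$ nats, and $H(\mathcal J)\le T\log2$. Information is subadditive over conditionally independent observations, so
\begin{equation}\label{eq:cost}
I(\bv S;\Gamma\mid\Theta)\le O\big((r+r'/\Lambda)\log n\big)T=O(n^{47/48}\log n)\,T.
\end{equation}

\subsection{An Estimator with a Linear Error}

Condition on $\bv S$, which also fixes $\Theta$ and $\mathcal J$. Apply Lemma~\ref{lem:hermite} to each of the $2MT$ real coordinates of $\bv a$. There is one matrix $\bv B_c$ for each cell and each coordinate. We suppress the coordinate index: an inner product such as $\ip{\bv B_c}{\Sig_c}$ denotes the vector of its values over all coordinates, and squared norms include the sum over coordinates. With this convention,
\begin{equation}\label{eq:bessel}
\sum_c|\bv B_c|^2_{\Sig_c}\le\E[\norm{\bv a}^2\mid\bv S].
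\end{equation}

For a choice of signs $\varepsilon_{c,i}\in\{\pm1\}$, form the record $\bv O^\varepsilon$ whose cells, ordinary and strong, are $r_c^{-1/2}\sum_i\varepsilon_{c,i}\bv o_c^{(i)}$. It has the same conditional law as $\bv O$. Let $\hat\bmu$ be the average of $\bv a(\Theta,\bv O^\varepsilon)$ over all choices of signs. This is a function of $\Gamma$.

Two independent uniform choices of signs give records with correlation $\varrho_c=r_c^{-1}\sum_i\varepsilon_{c,i}\varepsilon'_{c,i}$ in cell $c$. By Lemma~\ref{lem:hermite}, different Hermite components of $\bv a$ contribute orthogonally to $\hat\bmu$, and the energy of component $\bv d$ is multiplied by $\prod_c\E\varrho_c^{d_c}$, with the product over all cells. The odd moments of $\varrho_c$ vanish. Its second moment is $1/r_c$, and its higher even moments are at most $\min\{1/r_c,3/r_c^2\}$.

The constant component contributes $\bmu$. The component of degree two in a single ordinary cell $c$ contributes $\ip{\bv B_c}{\hat\Sig_c-\Sig_c}$, where
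\begin{equation*}
\hat\Sig_c=\frac1r\sum_{i=1}^r\bv o_c^{(i)}\bv o_c^{(i)\mathsf T}.
\end{equation*}
The energy of every other component is multiplied by at most $\max\{3/r^2,1/r'\}$. Therefore
\begin{equation}\label{eq:muhat}
\hat\bmu=\bmu+\sum_c\ip{\bv B_c}{\hat\Sig_c-\Sig_c}+\bv e',
\end{equation}
with $\E\norm{\bv e'}^2=O(n^{-25/24})AT$.

\subsection{Estimating the Coefficients}

Let $\bv O'$ be a modified record as in item 2). Add $\sqrt\lambda\,\bxi_c$ to each of its ordinary cells, where the $\bxi_c$ are independent standard real Gaussian vectors. The result, written $\bv O'+\sqrt\lambda\,\bxi$, has the conditional law of $\bv O$. For an ordinary cell define
\begin{equation*}
\boldsymbol\beta_c(\bv O')=\frac1{2\lambda}\E_{\bxi}\big[\bv a(\Theta,\bv O'+\sqrt\lambda\,\bxi)\,(\bxi_c\bxi_c^{\mathsf T}-\bv I)\big],
\end{equation*}
coordinate by coordinate. This depends only on $\Theta$, $\mathcal J$ and $\bv O'$.

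Given $\bv S$ and the smoothed cell $\bv o_c$, the vector $\bxi_c$ has mean $\sqrt\lambda\,\Sig_c^{-1}\bv o_c$ and covariance $\bv I-\lambda\Sig_c^{-1}$. The conditional mean of $\bxi_c\bxi_c^{\mathsf T}-\bv I$ is thus
\begin{equation*}
\lambda\Sig_c^{-1}(\bv o_c\bv o_c^{\mathsf T}-\Sig_c)\Sig_c^{-1}.
\end{equation*}
By part 2) of Lemma~\ref{lem:hermite}, it follows that $\E[\boldsymbol\beta_c(\bv O')\mid\bv S]=\bv B_c$. The same part, applied to the variables $\bxi_c$ with $\bv O'$ fixed, gives
\begin{equation*}
2\lambda^2\sum_c\norm{\boldsymbol\beta_c(\bv O')}^2\le\E_{\bxi}\norm{\bv a(\Theta,\bv O'+\sqrt\lambda\,\bxi)}^2.
\end{equation*}
Put $\hat{\bv B}_c=r^{-1}\sum_{i=1}^r\boldsymbol\beta_c(\bv O'_i)$, a function of $\Gamma$. Then $\E\sum_c\norm{\hat{\bv B}_c-\bv B_c}^2\le AT/(2\lambda^2r)$. By~\eqref{eq:normeq} and~\eqref{eq:eig},
\begin{equation}\label{eq:Berr}
\E\sum_c|\hat{\bv B}_c-\bv B_c|^2_{\Sig_c}=O(\Lambda^4/r)\,AT.
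\end{equation}
With~\eqref{eq:bessel} and the triangle inequality, this gives
\begin{equation}\label{eq:Bnorm}
\E\sum_c|\hat{\bv B}_c|^2_{\Sig_c}\le\big(1+O(n^{-1/4})\big)AT.
\end{equation}

Rearranging~\eqref{eq:muhat}, we obtain
\begin{equation}\label{eq:lin}
\bmu=\Big[\hat\bmu-\sum_c\ip{\hat{\bv B}_c}{\hat\Sig_c}\Big]+\sum_c\ip{\hat{\bv B}_c}{\Sig_c}+\bv e'',
\end{equation}
where
\begin{equation*}
\bv e''=\sum_c\ip{\hat{\bv B}_c-\bv B_c}{\hat\Sig_c-\Sig_c}-\bv e'.
\end{equation*}
The bracket in~\eqref{eq:lin} is a function of $\Gamma$. Given $\bv S$ and the modified records, the matrices $\hat\Sig_c-\Sig_c$ are independent and centered. The sum in $\bv e''$ therefore has second moment equal to $1/r$ times the left side of~\eqref{eq:Berr}, which is $O(n^{-5/4})AT$. Hence
\begin{equation}\label{eq:epp}
\E\norm{\bv e''}^2=O(n^{-25/24})AT.
\end{equation}

\subsection{The Size of the Linear Part}

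From now on we condition on $\Gamma$ instead of $\bv S$. For an ordinary slot $t$, put
\begin{gather*}
\bar{\bv s}_t=\E[\bv s(t)\mid\Gamma],\qquad
\tilde{\bv s}_t=\bv s(t)-\bar{\bv s}_t,\\
\bv C_t=\Cov(\bv s(t)\mid\Gamma),\qquad P_t=\tr\bv C_t,
\end{gather*}
with $\bv C_t$ a real covariance matrix. Then $\norm{\tilde{\bv s}_t}^2\le4\Lambda$ and $P_t\le\Lambda$. Call an ordinary slot and its cells \emph{flat} if $\norm{\bv C_t}_{\mathrm{op}}\le\Lambda^{-2}$. By~\eqref{eq:flat}, the expected number of ordinary slots that are not flat is at most $\Ps T\Lambda^4/r$.

Since $\bv J$ is linear, a cell $c$ of an ordinary slot $t$ satisfies
\begin{equation*}
\Sig_c=\bv T_t\,\Sig(\tilde{\bv s}_t)\,\bv T_t^{\mathsf T},\qquad
\bv T_t=\begin{bmatrix}\bv I&\bv0\\ \bv J(\bar{\bv s}_t)&\bv I\end{bmatrix}.
\end{equation*}
Write
\begin{equation*}
\bv T_t^{\mathsf T}\hat{\bv B}_c\bv T_t=\begin{bmatrix}\bv U_c&\bv D_c^{\mathsf T}\\ \bv D_c&\bv Q_c\end{bmatrix},
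\end{equation*}
where $\bv Q_c$ is $2\times2$. These blocks are functions of $\Gamma$, and
\begin{equation}\label{eq:affine}
\ip{\hat{\bv B}_c}{\Sig_c}=\tr\bv U_c+\bv A_c\tilde{\bv s}_t+(\sigma^2+\norm{\tilde{\bv s}_t}^2)\tr\bv Q_c.
\end{equation}
Here $\bv A_c$ is the real $2MT\times2M$ matrix of the map $\bv s\mapsto2\ip{\bv D_c}{\bv J(\bv s)}$. Because $\norm{\bv J(\bv s)}^2=2\norm{\bv s}^2$,
\begin{equation}\label{eq:AD}
\norm{\bv A_c}^2\le8\norm{\bv D_c}^2.
\end{equation}

Put $W_c=\E[\,|\hat{\bv B}_c|^2_{\Sig_c}\mid\Gamma]$. The quantity $|\hat{\bv B}_c|_{\Sig_c}$ equals $|\bv T_t^{\mathsf T}\hat{\bv B}_c\bv T_t|_{\Sig(\tilde{\bv s}_t)}$. Thus \eqref{eq:normeq}, \eqref{eq:eig} and~\eqref{eq:AD} give, in every ordinary cell,
\begin{equation}\label{eq:crude}
\norm{\bv A_c}^2+\norm{\bv Q_c}^2=O(\Lambda^2)\,W_c.
\end{equation}

In flat cells we need the sharp constant. Fix one coordinate of $\bv a$ and drop the indices. Put $\bv J=\bv J(\tilde{\bv s})$, $\tau=\sigma^2+\norm{\tilde{\bv s}}^2$ and $\bv Z=\bv J\bv D^{\mathsf T}$. Block multiplication gives
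\begin{align*}
\tfrac12|\hat{\bv B}|_{\Sig}^2={}&\norm{\bv U}^2+2\tau\norm{\bv D}^2+\tau^2\norm{\bv Q}^2+4\ip{\bv D\bv U}{\bv J}\\
&+4\tau\ip{\bv Q}{\bv Z}+2\tr(\bv Z^2)+2\tr(\bv Q\bv J\bv U\bv J^{\mathsf T}).
\end{align*}
The last three terms are bounded by
\begin{align*}
|4\tau\ip{\bv Q}{\bv Z}|&\le\sigma^2\tau\norm{\bv Q}^2+4\tau\norm{\bv Z}^2/\sigma^2,\\
|2\tr(\bv Z^2)|&\le2\norm{\bv Z}^2,\\
|2\tr(\bv Q\bv J\bv U\bv J^{\mathsf T})|&\le\norm{\bv U}^2+\norm{\tilde{\bv s}}^4\norm{\bv Q}^2.
\end{align*}
Since $\tau^2\ge\sigma^2\tau+\norm{\tilde{\bv s}}^4$, we obtain
\begin{equation*}
\tfrac12|\hat{\bv B}|_{\Sig}^2\ge2\tau\norm{\bv D}^2+4\ip{\bv D\bv U}{\bv J}-(2+4\tau/\sigma^2)\norm{\bv Z}^2.
\end{equation*}
Now take the conditional expectation given $\Gamma$. The middle term has mean zero, and $\tau$ has mean $\sigma^2+P_t$. Moreover, $\tau=O(\Lambda)$ and
\begin{equation*}
\E[\norm{\bv Z}^2\mid\Gamma]\le2\norm{\bv C_t}_{\mathrm{op}}\norm{\bv D}^2\le2\Lambda^{-2}\norm{\bv D}^2.
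\end{equation*}
Summing over the coordinates of $\bv a$ and using~\eqref{eq:AD}, we find that every flat cell satisfies
\begin{equation}\label{eq:sharp}
(\sigma^2+P_t)\norm{\bv A_c}^2\le2\big(1+O(1/\Lambda)\big)W_c.
\end{equation}

Let $\bv u=\sum_c\bv A_c\tilde{\bv s}_t$, where $t$ is the slot of $c$. We compute $\norm{\bv u}_*$ under the conditional law given $\Gamma$. Lemma~\ref{lem:nuclear} gives
\begin{equation*}
\norm{\bv u}_*\le\sum_c\norm{\bv A_c}\sqrt{P_t}.
\end{equation*}
By Jensen's inequality, $\E\sum_cP_t/(\sigma^2+P_t)\le\es LT$. The Cauchy--Schwarz inequality, \eqref{eq:sharp} and~\eqref{eq:Bnorm} then bound the expected contribution of the flat cells by
\begin{equation*}
\big(1+O(1/\Lambda)\big)\,T\sqrt{2\es LA}.
\end{equation*}
By~\eqref{eq:crude}, the expected contribution of the other ordinary cells is at most
\begin{equation*}
\big(O(\Lambda^2)AT\big)^{1/2}\big(O(\Lambda^5/r)\,T\big)^{1/2}=O(n^{-5/32})\,T\sqrt A.
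\end{equation*}
Altogether,
\begin{equation}\label{eq:unorm}
\E\norm{\bv u}_*\le\big(1+O(n^{-1/16})\big)\,T\sqrt{2\es LA}.
\end{equation}

\subsection{Completion of the Proof}

It remains to remove the energy term in~\eqref{eq:affine}. Let $\Psi$ consist of the numbers $\norm{\tilde{\bv s}_t}^2+z_t/n$ for the ordinary slots, where the $z_t$ are fresh independent $\mathcal N(0,1)$ variables. Then $I(\bv S;\Psi\mid\Gamma)=O(\log n)T$. By~\eqref{eq:lin} and~\eqref{eq:affine},
\begin{equation*}
\bmu=\bv f(\Gamma,\Psi)+\bv u+\bv e,\qquad
\bv e=\bv e''-\frac1n\sum_cz_t\tr\bv Q_c,
\end{equation*}
for some function $\bv f$. By~\eqref{eq:crude} and~\eqref{eq:Bnorm}, the last sum divided by $n$ has second moment $O(\Lambda^2/n^2)AT$. With~\eqref{eq:epp}, we get
\begin{equation}\label{eq:efinal}
\E\norm{\bv e}^2=O(n^{-25/24})AT.
\end{equation}
Giving $(\Gamma,\Psi)$ to the receiver and using~\eqref{eq:cost} yields
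\begin{multline}\label{eq:last}
I(\bv S;\bmu+\bv g\mid\Theta)\le O(n^{47/48}\log n)\,T\\
+h(\bv u+\bv e+\bv g\mid\Gamma)-h(\bv g).
\end{multline}
We bound the entropy difference by Lemma~\ref{lem:nuclear}, applied conditionally on $\Gamma$. Put $\epsilon=n^{-1/48}$.

Suppose first that $n=M$. Lemma~\ref{lem:nuclear} with $\bv A=\bv I$ and~\eqref{eq:efinal} give
\begin{equation*}
\E\norm{\bv e}_*\le\big(2MT\,\E\norm{\bv e}^2\big)^{1/2}=O(\epsilon)\,T\sqrt A.
\end{equation*}
By the triangle inequality, \eqref{eq:unorm} and the concavity of $\psi$, the entropy difference in~\eqref{eq:last} is at most
\begin{equation}\label{eq:psibound}
MT\,\psi\!\left(\big(1+O(\epsilon)\big)\frac{\sqrt{\es LA}}M\right).
\end{equation}

Suppose instead that $n=\sqrt N$, so that $A=O(n^2)$. We have $\bv K_{\bv u+\bv e}\preceq(1+\epsilon)\bv K_{\bv u}+(1+1/\epsilon)\bv K_{\bv e}$. Consequently,
\begin{multline*}
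\tfrac12\log\det(\bv I+2\bv K_{\bv u+\bv e})\\
\le\tfrac12\log\det\big(\bv I+2(1+\epsilon)\bv K_{\bv u}\big)+(1+1/\epsilon)\tr\bv K_{\bv e}.
\end{multline*}
By Lemma~\ref{lem:nuclear} and~\eqref{eq:unorm}, the expectation of the first term is bounded by~\eqref{eq:psibound}. By~\eqref{eq:efinal}, the expectation of the second is $O(n^{47/48})T$.

In both cases $\min\{M,\sqrt{\es LA}\}=O(n)$. Thus, by~\eqref{eq:psilip}, removing the factor $1+O(\epsilon)$ from~\eqref{eq:psibound} costs $O(\epsilon n)T=O(n^{47/48})T$. Substituting in~\eqref{eq:last} proves~\eqref{eq:first}.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{GK}
P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.

\bibitem{GV}
M.~Gastpar and M.~Vetterli, ``On the capacity of large Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, 2005.

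\bibitem{DH}
A.~F. Dana and B.~Hassibi, ``On the power efficiency of sensory and ad hoc wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~7, 2006.

\bibitem{BNOP}
H.~B\"olcskei, R.~U. Nabar, \"O.~Oyman, and A.~J. Paulraj, ``Capacity scaling laws in MIMO relay networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~5, no.~6, 2006.

\bibitem{MB}
V.~I. Morgenshtern and H.~B\"olcskei, ``Crystallization in large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007, arXiv:0705.1922.

\bibitem{ND}
U.~Niesen and S.~N. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.

\bibitem{JCJ}
S.-W. Jeon, S.-Y. Chung, and S.~A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{SA}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

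\bibitem{OLT}
A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~N.~C. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{EMZ}
A.~El~Gamal, M.~Mohseni, and S.~Zahedi, ``Bounds on capacity and minimum energy-per-bit for AWGN relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{Medard}
M.~M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, 2000.

\bibitem{Hoeffding}
W.~Hoeffding, ``A class of statistics with asymptotically normal distribution,'' \emph{Ann. Math. Statist.}, vol.~19, no.~3, 1948.

\bibitem{Eldan}
R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Related Fields}, vol.~176, 2020.

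\bibitem{EAM}
A.~El~Alaoui and A.~Montanari, ``An information-theoretic view of stochastic localization,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~11, 2022.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{HOW}
Y.~Han, A.~\"Ozg\"ur, and T.~Weissman, ``Geometric lower bounds for distributed parameter estimation under communication constraints,'' arXiv:1802.08417, 2018.

\bibitem{BO}
L.~P. Barnes and A.~\"Ozg\"ur, ``Fisher information and mutual information constraints,'' arXiv:2102.05802, 2021.

\bibitem{Tal}
M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, no.~3, 1996.

\bibitem{Villani}
C.~Villani, \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Maurer}
A.~Maurer, ``A bound on the deviation probability for sums of non-negative random variables,'' \emph{J. Inequal. Pure Appl. Math.}, vol.~4, no.~1, 2003.

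\bibitem{Janson}
S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.

\bibitem{PP}
M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

\end{thebibliography}

\end{document}
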